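\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dom}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\sh}{\mathsf s}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonexistence for the SKT system]{Generic nonexistence of weak solutions for the Shigesada--Kawasaki--Teramoto system without detailed balance}
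\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35K51, 35Q92, 60H15}
\keywords{Shigesada--Kawasaki--Teramoto system, cross-diffusion, detailed balance, nonexistence, duality method, martingale solutions}

\begin{abstract}
The $n$-species Shigesada--Kawasaki--Teramoto system is known to have global weak solutions under detailed balance, and under conditions that limit the asymmetry of its coefficients. We show that the corresponding statement for arbitrary coefficients is false. We construct a system with strictly positive coefficients for which, in every space dimension, a Baire-generic nonnegative initial datum admits no weak solution, not even locally in space and time. A weak solution is only required to satisfy $|u|^2+|\na u|\in L^p$ for some $p>1$. Nonexistence also occurs for data that are bounded, bounded away from zero, and continuous except at one point. It follows that detailed balance cannot be omitted from the existence theory for the stochastic system either. The proof constructs a space-time periodic solution along which, at every point, each feedback loop between the species passes through an almost absent species. This property forces every distributional solution with the same local initial values to follow the periodic solution for a long time. The number of species in the example is very large.
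\end{abstract}

\maketitle

\section{Introduction}

Shigesada, Kawasaki, and Teramoto (SKT) \cite{SKT} modeled the segregation of two populations by letting the motility of each individual grow with the local densities. For $n$ species and without reactions, their system reads
\begin{equation}\label{skt}
 \pa_tu_i=\Delta\Phi_i(u),\qquad \Phi_i(u)=u_i\Big(a_{i0}+\sum_{j=1}^na_{ij}u_j\Big),\qquad i=1,\dots,n,
\end{equation}
in a bounded domain $\dom\subset\R^d$, usually with no-flux boundary conditions. The numbers $a_{i0}$, $a_{ii}$ and $a_{ij}$ ($i\ne j$) measure diffusion, self-diffusion and cross-diffusion. The system is the mean-field limit of moderately interacting particles \cite{CDHJ}. To describe the fluctuations of a population of size $N$, Huber \cite{Hub} studied the stochastic system
\begin{equation}\label{spde}
 \dd u_i=\Delta\Phi_i(u)\,\dd t+\frac1{\sqrt N}\sum_{k,l}\pa_{x_l}\big(\sigma_i(u)e^{il}_k\big)\dd W^{il}_k
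 +\frac\lambda N\sum_{k,l}\pa_{x_l}\Big(e^{il}_k\,\pa_{u_i}\sigma_i(u)\,\pa_{x_l}\big(\sigma_i(u)e_k^{il}\big)\Big)\dd t ,
\end{equation}
where $\sigma_i=\sqrt{\Phi_i}$, the $W_k^{il}$ are independent Brownian motions, and the modes $e_k^{il}(x)$ determine the color of the noise.

For smooth data, \eqref{skt} has a local classical solution for all positive coefficients \cite{Ama}. For two species, global weak solutions were obtained by Chen and J\"ungel \cite{CJ04,CJ06}. For more species, Chen, Daus, and J\"ungel \cite{CDJ} proved global existence for all data of finite entropy under either of two hypotheses. One is a weak cross-diffusion condition. The other is the \emph{detailed-balance condition}
\begin{equation}\label{db}
 \pi_ia_{ij}=\pi_ja_{ji}\quad(1\le i,j\le n)\qquad\text{for some }\pi_1,\dots,\pi_n>0,
\end{equation}
see also \cite{LM}. Either hypothesis makes the Boltzmann entropy decrease. In the presence of self-diffusion, the solutions then lie in the class
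\begin{equation}\label{class}
 u\in L^\infty(0,T;L^1(\dom))\cap L^2(0,T;H^1(\dom)).
\end{equation}
Condition \eqref{db} also underlies the construction of martingale solutions in \cite{BHJ,Hub}, and \cite{Hub} singles it out as a structural hypothesis.

There is no biological reason for \eqref{db} to hold, and several works have enlarged the set of admissible coefficients. Chen, J\"ungel, and Wang \cite{CJW} use a logarithmic entropy, Chen, Liu, Lou, and Wang \cite{CLLW} introduce a translation condition, and Du and Huang \cite{DH} determine for $n=3$ exactly when the Boltzmann entropy works. In the other direction, \cite{CDJ} shows that this entropy may increase initially if \eqref{db} fails. These results leave open whether a restriction on the coefficients is needed for existence, or only for its proof.

We show that a restriction is needed for existence. For suitable $n$ and positive coefficients, generic initial data admit no solution in the class \eqref{class}, nor in a much larger class, on any time interval (Theorem~\ref{thm:main}). The same coefficients give a counterexample for \eqref{spde} (Corollary~\ref{cor:spde}). Earlier negative results known to us concern other questions: loss of regularity for specially designed parabolic systems \cite{SJ,MRS}, and nonuniqueness for degenerate cross-diffusion systems with drift \cite{CJSY,EP}.

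The proof faces two difficulties. First, we need oscillations that \eqref{skt} does not damp. Second, it is not enough to exhibit one badly behaved solution, since a different solution with the same datum might behave well. Weak--strong uniqueness is usually derived from a relative entropy \cite{CJ19,GHJ}, and a strictly dissipated entropy would rule out the oscillations.

We use instead the duality method \cite{PS}. Bansaye, Moussa, and Mu\~noz-Hern\'andez \cite{BMM} proved with it that, for two species without self-diffusion, a solution $U$ is unique among bounded solutions if $a_{12}a_{21}\|U_1\|_\infty\|U_2\|_\infty<a_{10}a_{20}$. Our starting point is that a \emph{pointwise} form of this condition suffices, namely
\begin{equation}\label{gain}
 \spr\Gamma(U(t,x))<1\quad\text{for all }(t,x),\qquad \Gamma_{ij}(U):=\frac{U_ia_{ij}}{a_{i0}},
\end{equation}
where $\spr$ is the spectral radius. The set of states defined by \eqref{gain} need not be convex, so a solution can satisfy \eqref{gain} while its mean value does not. We construct a nonconstant space-time periodic solution of this kind. If a datum agrees on a ball with this solution rescaled to frequency $k$, then every distributional solution must oscillate there for a time of order $1/k$, up to logarithms. The integral of $|\na u|^p$ is then at least about $k^{p-1}$.

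The periodic solution is assembled like a circuit, in the spirit of Tao's construction for an averaged Navier--Stokes equation \cite{Tao}. Some species, which we call \emph{beacons}, are swept into a small interval and then spread with Gaussian tails. Very fast species act as \emph{detectors}: they compare these tails with thresholds and thereby recognize a point in space-time. Sums of detectors serve as the motilities that sweep the next beacons. Translated copies of this arrangement form a ring, and at every point the beacons that feed one of the copies are exponentially small. This gives \eqref{gain}.

Section~\ref{sec:main} contains the precise statements. Section~\ref{sec:op} introduces two solution operators, and Section~\ref{sec:point} derives pointwise estimates for the beacons. The periodic solution is constructed in Section~\ref{sec:per}. In Section~\ref{sec:unif} we compare it with arbitrary distributional solutions and prove the main theorem. Open questions are collected in Section~\ref{sec:out}, and two technical proofs are given in Appendix~\ref{app}.

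\section{Notation and main result}\label{sec:main}

\subsection{Notation}
We write $B_r(x)$ for an open ball in $\R^d$ and $B_r=B_r(0)$. On $\T=\R/\Z$, $|x-y|$ denotes the distance. Points of $\T^2$ are written $z=(t,x)$, $\T^2$ carries the maximum distance, and $E^\delta$ is the closed $\delta$-neighborhood of $E\subset\T^2$. The norm of $L^p(\T^2)$ is $\|\cdot\|_p$. The positive constants $c$ and $C$ may differ from one occurrence to the next.

\subsection{Main results}

\begin{definition}[Solutions]\label{def:sol}
Let $B\subset\R^d$ be a ball, $T>0$, and $u^0\in L^1(B;\R^n)$. A \emph{distributional solution} of \eqref{skt} on $(0,T)\times B$ with datum $u^0$ is a function $u\in L^2((0,T)\times B;[0,\infty)^n)$ such that
\[
 \int_0^T\!\!\int_B\big(u_i\,\pa_t\varphi+\Phi_i(u)\Delta\varphi\big)+\int_Bu_i^0\,\varphi(0)=0
\]
for all $i$ and all $\varphi\in C_c^\infty([0,T)\times B)$. It is a \emph{weak solution} if, in addition,
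\[
 |u|^2+|\na u|\in L^p((0,T)\times B)\quad\text{for some }p>1 .
\]
\end{definition}

No boundary condition and no entropy inequality is imposed. By the Gagliardo--Nirenberg inequality, functions in the class \eqref{class} belong to $L^{2+2/d}((0,T)\times B)$ for every ball $B\subset\dom$. Hence a nonnegative solution in that class is a weak solution on each such ball.

\begin{theorem}[Nonexistence]\label{thm:main}
There exist $n\in\N$, coefficients $a_{ij}>0$ \textup($1\le i\le n$, $0\le j\le n$\textup), and numbers $0<c_*<C_*$ such that the following holds for every $d\ge1$ and every bounded domain $\dom\subset\R^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\mathcal Y$ be either $L^q(\dom;[0,\infty)^n)$ with $1\le q<\infty$, or $L^1(\dom;[c_*,C_*]^n)$. For all $u^0$ in a dense $G_\delta$ subset of $\mathcal Y$, system \eqref{skt} has no weak solution with datum $u^0$ on $(0,T)\times B$, for any $T>0$ and any ball $B\subset\dom$.
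\item For every $x_0\in\dom$ there is a datum with values in $[c_*,C_*]^n$, continuous on $\overline\dom\setminus\{x_0\}$, for which \eqref{skt} has no weak solution on $(0,T)\times B$, for any $T>0$ and any ball $B\subset\dom$ containing $x_0$.
\end{enumerate}
\end{theorem}

The martingale solutions of \eqref{spde} defined in \cite{Hub} are nonnegative, have paths in $L^2(0,T;H^1(\dom))$, and satisfy the equation when tested with smooth functions obeying the Neumann condition. We use only these properties.

\begin{corollary}[The stochastic system]\label{cor:spde}
Take the coefficients of Theorem~\ref{thm:main}, and suppose that all modes $e_k^{il}$ vanish on some ball in $\dom$. Then, for a dense $G_\delta$ set of nonnegative data in $L^2(\dom;\R^n)$, equation \eqref{spde} has no martingale solution, whatever the values of $N$, $\lambda$ and $T$.
\end{corollary}

Such noise is admissible in \cite{Hub}. For example, take smooth modes with disjoint compact supports away from the ball and with rapidly decreasing norms. Thus the existence theorem of that paper becomes false if \eqref{db} is omitted.

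\begin{remark}[Scope of the result]
Theorem~\ref{thm:main} is not a borderline failure of \eqref{class}. A bounded solution with the usual smoothing rate $|\na u|\le Ct^{-1/2}$, or with any rate $t^{-\alpha}$, $\alpha<1$, would be a weak solution. On the other hand, we do not exclude distributional solutions whose gradient lies in no $L^p$, $p>1$, up to $t=0$. The theorem makes no claim about global existence for smooth data.
\end{remark}

The coefficients come from the following result in one space dimension.

\begin{theorem}[A periodic solution with small loop gain]\label{thm:wave}
There exist $n,M\in\N$, coefficients $a_{ij}>0$, and a nonconstant continuous function $U:\R^2\to(0,\infty)^n$, of period $1$ in $t$ and period $M$ in $x$, which solves $\pa_tU_i=\pa_x^2\Phi_i(U)$ in distributions and satisfies \eqref{gain}.
\end{theorem}

\section{Operator setup}\label{sec:op}

We want species that are concentrated near one point of space-time. Conservation of mass forbids this on $\T^2$. It becomes possible if neighboring spatial cells run with a small time lag, so that at every instant some cell holds the mass. We therefore fix $M\in\N\cup\{\infty\}$ and write, for $f$ on $\T^2$,
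\[
 \dot f=\pa_tf,\qquad f'=(\pa_x-M^{-1}\pa_t)f .
\]
For finite $M$, the \emph{unsheared} function $(t,x)\mapsto f(t-x/M,x)$ has period $1$ in $t$ and period $M$ in $x$. Unshearing turns $\dot f$ and $f'$ into the ordinary partial derivatives.

Let $X$ be the space with norm $\|f\|_X=\|f\|_2+\|\dot f\|_2+\|f''\|_2$. With constants independent of $M$,
\begin{equation}\label{X}
 \|f\|_{C^{1/4}(\T^2)}\le C\|f\|_X,\qquad \|f'\|_4^2\le3\|f\|_\infty\|f''\|_2,\qquad \int_{\T^2}\dot f\,f''=0 .
\end{equation}
The first bound is the parabolic Sobolev embedding in one space dimension \cite[Ch.~II]{LSU}, applied locally to the unsheared function. The other two follow by integration by parts. In particular, $X$ is an algebra and is stable under composition with smooth functions. The next two lemmas are proved in Appendix~\ref{app}.

\subsection{The solution operator $S$}
Fix a smooth cutoff $\zeta_0=\zeta_0(t)\in[0,1]$ that equals one for $|t-\frac12|\le\frac14$ and has support in $\Sigma=\{|t-\frac12|<\frac13\}\times\T$.

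\begin{lemma}[Operator $S$]\label{lem:S}
Let $\mu\in L^\infty(\T^2)$, $\mu\ge\kappa>0$ and $\mu''\in L^2(\T^2)$. There is a unique $u=S\mu\in X$ with
\[
 \dot u=(\mu u)'',\qquad u\ge0,\qquad\int_{\T^2}u=1 .
\]
For $0<\sigma\le1$ and $f=\log(u+\sigma)$, the following hold with an absolute constant $C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|u\|_X+\|f\|_X\le\big(2+\kappa^{-1}+\|\mu\|_\infty+\|\mu''\|_2+|\log\sigma|\big)^C$.
\item If $\mu\le1$ on $\Sigma$ and $\|\mu''\|_{L^2(\Sigma)}\le1$, then $\|\zeta_0^4f\|_X\le(2+\kappa^{-1}+\|f\|_\infty)^C$.
\item If $\mu_j\to\mu$ weakly* in $L^\infty$, $\mu_j\ge\kappa$, and $\|\mu_j''\|_2$ is bounded, then $S\mu_j\to S\mu$ uniformly. This holds for fixed $M$, and also if $\mu_j$ is taken with $M=M_j\to\infty$ and $\mu$ with $M=\infty$.
\end{enumerate}
\end{lemma}

\subsection{The inversion operator $G$}
For $K\ge1$ and $\nu\in X$ with $\nu\ge1$, set
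\[
 G\nu=\Big(\int_{\T^2}\frac1\nu\Big)\,S(K\nu).
\]
This is the density of a species with motility $K\nu$. For large $M$ and $K$ it is close to $1/\nu$.

\begin{lemma}[Operator $G$]\label{lem:G}
Let $\Lambda\ge1$ and $0<\eps\le1$. Let $\nu\ge1$ and $\psi\ge0$ satisfy $\|\nu\|_X\le\Lambda$ and $\|\psi\|_X\le\eps$. Then $\|G(\nu+\psi)\|_X\le C(\Lambda)$, uniformly in $M$ and $K$. Given $\eta>0$, we have
\[
 G(\nu+\psi)=\frac v\nu\qquad\text{with}\qquad\|v-1\|_\infty+\|v''\|_2\le\eta,
\]
provided that $M_0(\Lambda,\eta)\le M<\infty$, $K\ge K_0(\Lambda,\eta,M)$ and $\eps\le\eps_1(\Lambda,\eta)$.
\end{lemma}

\section{Pointwise estimates for the beacons}\label{sec:point}

The construction depends on a large integer $D$. We set
\[
 \eta=\exp\big(-(\log D)^2\big).
\]
Thus $\eta$ is smaller than every power of $1/D$ and larger than $\exp(-D^\alpha)$ for every $\alpha>0$, once $D$ is large.

\begin{definition}[Controls]\label{def:control}
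Let $E\subset\T^2$ be a finite union of closed rectangles, $D^{-12}\le\delta\le D^{-1/4}$ and $D^{-20}\le\kappa\le1$. A function $\mu$ is an \emph{$(E,\delta,\kappa)$-control with exponent $m$} if
\begin{gather*}
 \kappa\le\mu\le D^m,\qquad\|\mu''\|_2\le D^m,\qquad\mu\ge1/\delta\ \text{ on }E,\\
 \mu\le\kappa+\eta^{1/2}\ \text{ on }\T^2\setminus E^\delta,\qquad\|\mu''\|_{L^2(\T^2\setminus E^\delta)}\le1 .
\end{gather*}
We call $\T^2\setminus E^\delta$ the \emph{cold set}.
\end{definition}

In this section $\mu$ is such a control and $u=S\mu$. All statements hold for $D\ge D_0(m)$, with constants $c,C$ that depend neither on $D$ nor on $m$. We take $M=\infty$ until Section~\ref{sec:shear}, so that each $u(t)$ is a probability density on $\T$.

\subsection{Free diffusion and pumping}
The superposition principle \cite[Theorem 2.6]{Fig} states that a weakly continuous probability solution of a Fokker--Planck equation with bounded Borel coefficients consists of the marginals of a solution of the associated martingale problem. Apply it to the circle, embedded in the plane. Starting at any time $t_0$, we obtain a continuous real martingale $Y$, the \emph{particle}, such that $\dd\langle Y\rangle_t=2\mu(t,Y_t)\,\dd t$ and $Y_t$ modulo $1$ has density $u(t)$. We use three consequences of standard martingale theory \cite{RY}. The first two also hold conditionally on the past.
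\begin{enumerate}[label=(P\arabic*)]
\item If $I$ is an arc of length less than one and $[s,s+\delta]\times I\subset E$, the particle stays in $I$ throughout $[s,s+\delta]$ with probability at most $\frac18$. Indeed, the bracket accumulated before leaving $I$ has mean at most $\frac14$, and on this event it is at least $2$.
\item From a stopping time on, the particle moves a distance $\alpha$ in a given direction before moving a distance $\alpha'$ in the other with probability at most $\alpha'/(\alpha+\alpha')$.
\item Let $Y^{\rm c}_t=\int_{t_0}^t1_{\{(s,Y_s)\notin E^\delta\}}\dd Y_s$. Call the particle \emph{$\gamma$-quiet} as long as $|Y^{\rm c}|<\gamma$. A $\gamma$-quiet particle moves by less than $2\gamma$ during any time interval that it spends in the cold set. There $\mu\le2\kappa$, so the particle stays $\gamma$-quiet for a time $\tau$ with probability at least $1-2\exp(-\gamma^2/(8\kappa\tau))$.
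\end{enumerate}

\begin{lemma}[Free diffusion]\label{lem:free}
Suppose that $(t_0,t_0+\tau)\times\T$ is cold, where $D^{-20}\le\tau\le1$. Let $\bar u=e^{\kappa\tau\pa_x^2}u(t_0)$ and $\sigma=\exp(-D^{20})$. Then
\[
 \tfrac12(\bar u+\sigma)\le u(t_0+\tau)+\sigma\le2(\bar u+\sigma)\quad\text{on }\T .
\]
\end{lemma}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem, $Y_{t_0+\tau}=Y_{t_0}+\mathsf B_A$, where $\mathsf B$ is a Brownian motion independent of $Y_{t_0}$ and $0\le A-2\kappa\tau\le2\eta^{1/2}$. The variable $Y_{t_0}+\mathsf B_{2\kappa\tau}$ has density $\bar u$ on $\T$. Put $r=\eta^{1/8}$. The two variables differ by more than $r$ with probability at most $2\exp(-\eta^{-1/4}/4)\le r\sigma$. Hence, for every $x$,
\[
 \int_{x-9r}^{x+9r}\big(u(t_0+\tau)+\sigma\big)\le\int_{x-10r}^{x+10r}(\bar u+\sigma),
\]
and the same holds with the two densities exchanged. By Lemma~\ref{lem:S}(a), the H\"older norm of $\log(u+\sigma)$ is bounded by a power of $D$. The periodic heat kernel gives $|\pa_x\log(\bar u+\sigma)|\le C/(\kappa\tau)$. Both integrands are therefore constant up to a factor $1+o(1)$, and the claim follows.
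\end{proof}

A \emph{pump} with center $a$, step $h$ and $P$ pulses, starting at $t_0$, is the set
\[
 \bigcup_{j=1}^P\,[t_0+(3j-2)\delta,\ t_0+(3j-1)\delta]\times\{x:|x-a|\ge jh\}.
\]
Its $j$th \emph{slot} is the time interval $[t_0+3(j-1)\delta,t_0+3j\delta]$, and it \emph{ends} at $t_0+3P\delta$. A pump creates an exponentially deep vacuum, although $\mu$ varies only by a power of $D$.

\begin{lemma}[Pumping]\label{lem:pump}
Let $E$ contain such a pump, and let the $\delta$-neighborhood of the rest of $E$ avoid $(t_0,t_0+3P\delta)\times\T$. Assume that
\begin{equation}\label{pumpcond}
 100\,\delta\le h,\qquad(P+1)h\le\tfrac14,\qquad10^6\kappa\delta P^2\le h^2 .
\end{equation}
When the pump ends, the mass of $u$ in $\{|x-a|>(P+1)h\}$ is at most $3\cdot2^{-P}$.
\end{lemma}

\begin{proof}
Let $R_t=|Y_t-a|$ be the distance on $\T$, and let $\gamma=h/100$. By (P3) and \eqref{pumpcond}, the particle is $\gamma$-quiet until the end, except with probability $2\cdot2^{-P}$. During slot $j$ the region $\{R<jh-\gamma\}$ is cold. Say that the particle is \emph{caught} in slot $j$ if $R\le(j+\frac12)h$ at the end of that slot. A quiet particle that has been caught stays in the cold set during all later slots, and it ends with $R\le(P+1)h$.

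Suppose that the particle is quiet up to the end of slot $j$ and is not caught in it. One possibility is that it stays in $\{R>jh\}$ throughout the $j$th pulse. Otherwise there is a first time in the slot, after the start of the pulse, at which $R=jh$. From then on it cannot reach $jh-4\gamma$ within the slot, since it would have to cross a cold interval of length $3\gamma$. So it reaches $(j+\frac12)h$ before $jh-4\gamma$. By (P1) and (P2), the two possibilities have total probability at most $\frac18+8\gamma/h<\frac12$, conditionally on the earlier slots. Thus the particle stays quiet and is never caught with probability at most $2^{-P}$.
\end{proof}

\subsection{Coarse beacons}
Let $\tau_0=10^{-4}$ and $\delta\le D^{-10}$. Enumerate $\{0,\tau_0\}\times\{0,\frac14,\frac12,\frac34\}$ as $(t_j,x_j)$, $j=1,\dots,8$. Let $E_j$ be the pump with center $x_j$, step $D^{-3}$ and $D^2$ pulses that ends at $t_j$. The \emph{coarse beacons} are $u_j=S\mu_j$, where $\mu_j$ is an $(E_j,\delta,1/D)$-control. Set
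\[
 W_0=[0.3,0.7]\times\T,\qquad O=[2\tau_0,3\tau_0]\times[\tfrac1{16},\tfrac3{16}].
\]

\begin{lemma}[Coarse beacons]\label{lem:coarse}
Let $z_*\in W_0$. Then $u_j(z_*)\ge e^{-D/2}$, and the ratios $r_j=u_j/u_j(z_*)$ satisfy
\begin{align}
 \max_j|\log r_j(z)|&\ge cD|z-z_*|^2-C\log D&&\text{for }z\in\T^2,\label{gps}\\
 \max_jr_j(z)&\le e^{-D}&&\text{for }z\in O.\label{dark}
\end{align}
\end{lemma}

\begin{proof}
Condition \eqref{pumpcond} holds. Hence, at time $t_j$, all the mass of $u_j$ except $3\cdot2^{-D^2}$ lies within distance $2/D$ of $x_j$. For $s\le1$, the heat kernel of $\T$ at time $s$ is comparable to $s^{-1/2}\exp(-|x|^2/(4s))$. Lemma~\ref{lem:free} therefore gives, for $\tau_0/3\le t-t_j\le1-\tau_0/3$,
\begin{equation}\label{gauss}
 \big|\log u_j(t,x)+D\theta_j(t,x)\big|\le C\log D,\qquad\theta_j(t,x)=\frac{|x-x_j|^2}{4(t-t_j)} .
\end{equation}
We have $\theta_j\le\frac14$ on $W_0$ and $\theta_j\ge3$ on $O$. This yields the lower bound and \eqref{dark}.

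For each $z$, estimate \eqref{gauss} applies at both $z$ and $z_*$ to at least one of the two groups of four beacons with a common $t_j$. Within that group, the values of $\sqrt{\theta_j}$ for the centers $0$ and $\frac12$ add up to $1/(4\sqrt{t-t_j})$. Thus $t$, and then $|x|$ and $|x-\frac14|$, are Lipschitz functions of the four numbers $\sqrt{\theta_j}$. The map $x\mapsto(|x|,|x-\frac14|)$ is a bi-Lipschitz embedding of $\T$. So $|\sqrt{\theta_j(z)}-\sqrt{\theta_j(z_*)}|\ge c|z-z_*|$ for some $j$. Since $|\alpha-\alpha'|\ge|\sqrt\alpha-\sqrt{\alpha'}|^2$, we obtain \eqref{gps}.
\end{proof}

\subsection{Fine beacons}
The coarse beacons resolve much less than the scale $\delta$ needed to pump them. The next construction improves the resolution. For any $\delta$ as in Definition~\ref{def:control} and $z_*=(t_*,x_*)$, put
\[
 \kappa=\delta^{1.2},\quad\rho=\delta^{0.9},\quad h=\delta^{0.5},\quad P=\lceil\delta^{-0.4}\rceil,\quad\ell=(P+1)h,\quad s=t_*-\rho,\quad a^\pm=x_*\mp(2\ell+\rho).
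\]
Let $E^\pm(z_*,\delta)$ consist of the pump with center $a^\pm$, step $h$ and $P$ pulses that ends at $s-3\delta$, together with the rectangle
\begin{equation}\label{flood}
 [s-2\delta,s-\delta]\times\{x:|x-a^\pm|\le2\ell\}.
\end{equation}
The \emph{fine beacons} are $u^\pm=S\mu^\pm$, where $\mu^\pm$ is an $(E^\pm(z_*,\delta),\delta,\kappa)$-control. The rectangle \eqref{flood} refills part of the vacuum and leaves a sharp edge near $x_*$.

\begin{lemma}[Fine beacons]\label{lem:fine}
For $|z-z_*|\le\delta$ we have $u^\pm(z)\ge c\exp(-\delta^{-0.3})$ and
\[
 \max_\pm\Big|\log\frac{u^\pm(z)}{u^\pm(z_*)}\Big|\ge\frac{|z-z_*|}{10\,\delta^{1.2}}-C .
\]
\end{lemma}

\begin{proof}
Consider $u^+$ and translate so that $a^+=0$.

\emph{Step 1: the mass at time $s$.} Condition \eqref{pumpcond} holds, so $|Y_{s-3\delta}|\le\ell$ except with probability $3\cdot2^{-P}$. Let $\gamma=\rho/100\ge\delta$. By (P3), the particle is $\gamma$-quiet on $[s-3\delta,s]$ except with probability $2\exp(-c\delta^{-0.4})$. A quiet particle starting in $[-\ell,\ell]$ does not reach $\pm(2\ell+4\gamma)$. Hence the mass of $u^+(s)$ outside $I=[-2\ell-\rho/10,\,2\ell+\rho/10]$ is at most $\exp(-c\delta^{-0.4})$.

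By (P1) and (P2), a particle starting in $[-\ell,\ell]$ leaves $(-2\ell,2\ell)$ through the right endpoint by time $s-\delta$ with probability at least $1-\frac18-\frac34=\frac18$. It then reaches $2\ell-10\gamma$ before $2\ell+4\gamma$ with probability at most $\frac27$. Consequently, $u^+(s)$ has mass at least $\frac1{20}$ within distance $\rho/10$ of $2\ell$.

\emph{Step 2: the tail.} For $z=(t,x)$ with $|z-z_*|\le\delta$, put $\tau=t-s=(1+o(1))\rho$ and
\[
 \hat u(z)=\int_I(4\pi\kappa\tau)^{-1/2}\exp\Big(-\frac{(x-y)^2}{4\kappa\tau}\Big)u^+(s,y)\,\dd y .
\]
By Step~1, $\hat u\ge\exp(-\rho/\kappa)=\exp(-\delta^{-0.3})$. The mass outside $I$, the periodic images of the heat kernel, and the number $\sigma$ of Lemma~\ref{lem:free} together contribute at most $\exp(-c\delta^{-0.4})$. That lemma thus gives $\frac13\hat u\le u^+\le3\hat u$. Since $x-y\ge0.8\rho$ for $y\in I$,
\[
 \pa_t\log\hat u\ge\frac{(0.8\rho)^2}{4\kappa\tau^2}-\frac1{2\tau}\ge\frac1{10\kappa},\qquad
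 -\pa_x\log\hat u\ge\frac{0.8\rho}{2\kappa\tau}\ge\frac1{10\kappa}.
\]
This proves the claim when $(t-t_*)(x-x_*)\le0$. In the other case we use the mirror-image estimates for $u^-$.
\end{proof}

\subsection{Finite shear}\label{sec:shear}
Lemmas~\ref{lem:coarse} and \ref{lem:fine} remain valid, with adjusted $c$ and $C$, for all finite $M$ that are large enough in terms of $D$, $m$ and $\delta$. Indeed, as $M\to\infty$, any sequence of controls has a subsequence converging weakly* to a control for $M=\infty$ with the same exponent. By Lemma~\ref{lem:S}(c), every beacon for large $M$ is therefore as close as we wish, in the uniform norm, to a beacon for $M=\infty$. Estimate \eqref{gauss} and Lemma~\ref{lem:fine} involve only points where the beacon has a positive lower bound depending on $D$. They persist, and \eqref{gauss} implies Lemma~\ref{lem:coarse}. The threshold for $M$ does not depend on $z_*$, by translation invariance.

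\section{Existence of the periodic solution}\label{sec:per}

For $0\le k\le40$, set
\[
 \delta_k=D^{-(1.1)^k/4},\qquad W_k=\big\{|t-\tfrac12|\le\tfrac15-\tfrac k{400}\big\}\times\T .
\]
Then $\delta_{k+1}=\delta_k^{1.1}$ and $D^{-12}\le\delta_{40}\le D^{-10}$. The pumps $E_1,\dots,E_8$ are taken with $\delta=\delta_{40}$. Let $\mathcal K$ be the set of all $(\mu_1,\dots,\mu_8,\psi)$ such that $\mu_j$ is an $(E_j,\delta_{40},1/D)$-control with exponent $m$, $\psi\ge0$, and $\|\psi\|_X\le\eps$. The function $\psi$ serves only to make all coefficients positive.

The parameters are chosen in the following order: the exponent $m$, then $D$, $M$ and $K$ large, then $\eps\le\eta$ small, and finally a small number $\eps_0$.

\subsection{Detectors}
Fix an element of $\mathcal K$. Given a point $z_*$ and a family $(u_j)_{j\in J}$ of at most $88$ beacons that are positive at $z_*$, define
\begin{equation}\label{det}
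 r_j=\frac{u_j}{u_j(z_*)},\qquad y_j=G\Big(1+\frac{r_j}\eta+\psi\Big),\qquad
 \beta=G\Big(1+\sum_{j\in J}\Big(r_j+\frac{y_j}\eta\Big)+\psi\Big).
\end{equation}
We call $\beta$ the \emph{detector} of this family at $z_*$. It is close to $(1+\sum_j(r_j+(r_j+\eta)^{-1}))^{-1}$, so it is small unless all $r_j$ are of order one. Because we normalize by the actual values $u_j(z_*)$, it responds at the prescribed point even though the position of the beacons is known only approximately.

We define detectors $\beta_{k,z_*}$ of \emph{level} $k$, for $z_*\in W_k$, by recursion. At level $0$ the family consists of the eight coarse beacons $S\mu_j$. Given the detectors of level $k$ and $E\subset W_k$, put
\begin{equation}\label{synth}
 \mathcal M_k(E,\kappa)=\kappa+\psi+\frac{10^4}{\delta_k}\sum_{z_*\in Z_k(E)}\beta_{k,z_*}.
\end{equation}
Here $Z_k(E)$ is a fixed $D^{-m_k}$-dense subset of $E$ with at most $CD^{2m_k}$ points, and $m_k$ is given by the next lemma. For $z_*\in W_{k+1}$ the sets $E^\pm(z_*,\delta_k)$ lie in $W_k$. The family of $\beta_{k+1,z_*}$ is that of $\beta_{k,z_*}$, enlarged by the two fine beacons of level $k+1$,
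\[
 S\mathcal M_k\big(E^\pm(z_*,\delta_k),\delta_k^{1.2}\big).
\]

\begin{lemma}[Detectors]\label{lem:det}
There are exponents $m_0,\dots,m_{40}$, \emph{independent of $m$}, with the following property. If the remaining parameters are chosen in the stated order, then for every element of $\mathcal K$ and every $z_*\in W_k$, the detector $\beta=\beta_{k,z_*}$ satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0\le\beta\le2$, and $\beta\ge10^{-4}$ on $\{|z-z_*|\le D^{-m_k}\}$;
\item $\beta\le8\eta$ on $\{|z-z_*|\ge\delta_k\}$;
\item $\|\beta''\|_2\le D^{m_k}$ and $\|\beta''\|_{L^2(\{|z-z_*|\ge\delta_k\})}\le\eta^{1/2}$.
\end{enumerate}
Consequently, $\mathcal M_k(E,\kappa)$ is an $(E,\delta_k,\kappa)$-control with exponent $3m_k+13$.
\end{lemma}

\begin{proof}
The last assertion follows by summing (a)--(c) in \eqref{synth}, since $\delta_k^{-1}\le D^{12}$ and $\eta^{1/2}$ is smaller than every power of $1/D$. We prove (a)--(c) by induction on $k$. By the induction hypothesis, all fine beacons in the family of $\beta$ come from controls, with exponents independent of $m$. So Lemma~\ref{lem:fine} applies to them.

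\emph{Step 1: regularity of the beacons.} Let $\sigma_j=\eta u_j(z_*)$ and
\[
 g_j=\log(r_j+\eta)=\log(u_j+\sigma_j)-\log u_j(z_*).
\]
Lemma~\ref{lem:S}(a) bounds $u_j$ by a power of $D$, so $\sigma_j\le1$. By Lemmas~\ref{lem:coarse} and \ref{lem:fine}, $|\log\sigma_j|\le D$ for coarse beacons and $|\log\sigma_j|\le D^4$ for fine beacons. For a fine beacon, Lemma~\ref{lem:S}(a) now bounds $\|g_j\|_X$ by a power of $D$ that is independent of $m$. For a coarse beacon it gives only $\|g_j\|_X\le D^{C(m)}$. However, $\Sigma$ is cold for $\mu_j$, and $\|\log(u_j+\sigma_j)\|_\infty\le D$ for large $D$. Lemma~\ref{lem:S}(b) therefore gives $\|\zeta_0^4g_j\|_X\le D^C$ with an absolute constant $C$.

\emph{Step 2: inversion.} The functions $1+r_j/\eta$ are bounded in $X$ in terms of $D$ and $m$. By the first part of Lemma~\ref{lem:G}, so are the $y_j$. With $M$, $K$ and $\eps$ chosen according to the second part of that lemma,
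\begin{equation}\label{beta}
 y_j=\eta\,v_je^{-g_j},\qquad\beta=\frac v\nu,\qquad\nu=1-|J|\eta+\sum_{j\in J}\big(e^{g_j}+v_je^{-g_j}\big)\ge1 .
\end{equation}
Here $v$ and the $v_j$ take values in $[\frac12,2]$, and their second derivatives have $L^2$ norm at most $\eta$. In particular, $\beta\le2$. By Step~1 and \eqref{X}, $|g_j|\le2$ within distance $D^{-m_k}$ of $z_*$, if $m_k$ is large enough independently of $m$. There $\nu\le2000$, which proves (a).

\emph{Step 3: localization.} If $|z-z_*|\ge\delta_k$, then $|\log r_j(z)|\ge(\log D)^2$ for some $j\in J$. For $|z-z_*|\ge\delta_0$ this follows from \eqref{gps}. For $\delta_{l+1}\le|z-z_*|\le\delta_l$ with $l<k$, it follows from Lemma~\ref{lem:fine}, because $\delta_{l+1}/\delta_l^{1.2}\ge D^{1/40}$. Thus $r_j\ge1/\eta$ or $r_j\le\eta$. In both cases $\nu\ge1/(4\eta)$, which proves (b).

\emph{Step 4: second derivatives.} All summands of $\nu$ in \eqref{beta} are positive. Differentiation therefore gives
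\[
 |\beta''|\le C\beta\,\Xi,\qquad\Xi=\sum_{f\in\{v,\,v_j,\,g_j\,:\,j\in J\}}\big(|f''|+|f'|^2\big).
\]
By Step~1 and \eqref{X}, $\|\Xi\|_2\le D^{C(m)}$. Together with (b), this gives the second bound in (c). On $\{|z-z_*|\le\delta_k\}$ we have $\zeta_0=1$, so there the $L^2$ norm of $\Xi$ is bounded by a power of $D$ independent of $m$. This gives the first bound, after increasing $m_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wave}}
We fix $m=\max\{3m_{40}+13,40\}$. Put
\[
 Q=10^6,\qquad L=Q^2,\qquad\sh=\big(\tfrac12+Q^{-2},\,Q^{-1}\big)\in\T^2 .
\]
Then $L\sh=0$ and $E_j+\sh\subset W_{40}$. The points $(Qi+j)\sh=(j/2+i/Q+j/Q^2,\,j/Q)$ are $Q^{-1}$-dense in $\T^2$, so
\begin{equation}\label{cover}
 \T^2=\bigcup_{l=0}^{L-1}(O+l\sh).
\end{equation}

\emph{Step 1: the fixed point.} Let $\mathcal F$ be the list of all beacons, functions $y_j$, and detectors that enter the recursive definition of the eight functions $\mathcal M_{40}(E_j+\sh,1/D)$. The recursion has bounded depth, so $\mathcal F$ has at most $D^C$ entries. Its index set does not depend on the element of $\mathcal K$. Define a map on $\mathcal K$ by
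\[
 \hat\mu_j=\mathcal M_{40}(E_j+\sh,1/D)(\,\cdot+\sh),\qquad
 \hat\psi=\eps_0\sum_{l=0}^{L-1}\sum_{f\in\mathcal F}f(\,\cdot-l\sh).
\]
The entries of $\mathcal F$ are nonnegative and bounded in $X$, uniformly on $\mathcal K$. By Lemma~\ref{lem:det}, the map sends $\mathcal K$ into itself if $\eps_0$ is small.

The set $\mathcal K$ is convex. It is nonempty, since we may take $\psi=0$ and $\mu_j=D^{-1}+\chi_j/\delta_{40}$, with a smooth cutoff $\chi_j$ between $E_j$ and its $\delta_{40}$-neighborhood. It is compact and metrizable if the $\mu_j$ carry the weak* topology and $\psi$ the uniform topology. Applying Lemma~\ref{lem:S}(c) along the recursion shows that each entry of $\mathcal F$ depends continuously, in the uniform norm, on the element of $\mathcal K$. The Schauder--Tychonoff theorem yields a fixed point.

\emph{Step 2: the SKT system.} At the fixed point, $\psi$ is invariant under translation by $\sh$, and the numbers $u_j(z_*)$ in \eqref{det} are fixed positive constants. The species $U_1,\dots,U_n$ are the functions $f(\cdot-l\sh)$ with $f\in\mathcal F$ and $l\in\Z/L\Z$. We call $l$ the \emph{layer}. Note that $n\le D^C$.

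Each species solves $\dot U_i=(\mu U_i)''$, where by \eqref{det} and \eqref{synth} its motility has the form
\[
 \mu=a_{i0}+\sum_ja_{ij}U_j,\qquad a_{ij}=a_{ij}^\circ+\eps_0K_i,\qquad a_{ij}^\circ\ge0 .
\]
For a beacon, $K_i=1$ and $a_{i0}$ is its value of $\kappa$. For the other species, $K_i=a_{i0}=K$. The term $\eps_0K_i$ comes from $\psi$. The coarse beacons of layer $l$ are driven by the level-$40$ detectors of layer $l-1$. All other coefficients $a^\circ_{ij}$ connect species of the same layer.

After unshearing, $U$ is a continuous periodic solution of \eqref{skt} with positive coefficients. It is nonconstant by \eqref{dark}. Each $U_i$ is a nonnegative solution, with positive mass, of a forward Kolmogorov equation with a positive H\"older continuous coefficient. It is therefore given by the fundamental solution, which is strictly positive \cite[Chs.~1--2]{Fri}. Hence $U_i>0$.

\emph{Step 3: the loop gain.} Fix $z\in\T^2$ and let $\Gamma^\circ_{ij}=U_i(z)a_{ij}^\circ/a_{i0}$. Draw an edge $j\to i$ if $a_{ij}^\circ>0$. The trace of $(\Gamma^\circ)^q$ is a sum over closed walks of length $q$, in which each vertex contributes its density and each edge contributes $a^\circ_{ij}/a_{i0}$.

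Cut a closed walk into segments that lead from one beacon $u_j$ to the next beacon, and assign to each segment the density of its initial beacon. A segment passes either through a detector $\beta$, or through $y_j$ and then $\beta$. Its last edge contributes $10^4/(\delta_k\kappa)\le D^{33}$. Its weight is thus at most
\[
 D^{33}\,r_j\beta\qquad\text{or}\qquad D^{33}\,\frac{r_jy_j}\eta\,\frac\beta\eta,
\]
respectively. By \eqref{beta}, $r_j\beta\le2\min\{1,r_j\}$ and $r_jy_j/\eta\le2r_j/(r_j+\eta)$. In both cases the weight is at most
\[
 \eta^{-2}\min\{1,r_j/\eta\}.
\]

Give the coarse beacons level $0$. Each segment either raises the level of the beacon within a layer or ends at a coarse beacon of the next layer. A closed walk of length $q$ therefore winds around the ring of layers some number $\mathsf w\ge1$ of times. It has at most $41L\mathsf w$ segments, so $q\le123L\mathsf w$, and it visits the coarse beacons of each layer $\mathsf w$ times. By \eqref{cover} and \eqref{dark}, there is a layer all of whose coarse beacons have $r_j\le e^{-D}$ at $z$, for every detector they feed. Since $L$ does not depend on $D$, the weight of the walk is at most
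\[
 \big(\eta^{-82L-1}e^{-D}\big)^{\mathsf w}\le e^{-D\mathsf w/2}\le e^{-Dq/(246L)} .
\]
There are at most $n^q$ closed walks of length $q$. For large $D$ we conclude that
\[
 \spr\Gamma^\circ=\limsup_{q\to\infty}\big(\operatorname{tr}(\Gamma^\circ)^q\big)^{1/q}\le n\,e^{-D/(246L)}\le\tfrac12 .
\]
The matrices $\Gamma^\circ$ lie in a bounded set that is independent of $z$ and $\eps_0$, and $\Gamma-\Gamma^\circ=O(\eps_0)$. The spectral radius is uniformly continuous on bounded sets. Hence \eqref{gain} holds if $\eps_0$ is small. \qed

\section{Uniform estimates for distributional solutions}\label{sec:unif}

We now fix the coefficients and the solution $U$ of Theorem~\ref{thm:wave}, and regard $U$ as a function on $\R\times\R^d$ that depends only on $(t,x_1)$. Constants may depend on $d$, $U$ and the coefficients. Nothing else from Sections~\ref{sec:op}--\ref{sec:per} is used.

Let $u$ be a distributional solution on $(0,R)\times B_R$ with datum $U(0)$. Set
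\[
 \tilde u=u-U,\qquad q=\Phi(u)-\Phi(U),\qquad w(t)=\int_0^tq(s)\,\dd s .
\]
Then $w\in C([0,R];L^1(B_R))$, and pointwise bounds on $w$ are meant for every $t$ and almost every $x$. The equation gives $\Delta w=\tilde u$. Since $u\ge0$ and $U$ is bounded, there is a constant $C_0$ such that
\begin{equation}\label{onesided}
 \pa_tw_i\ge a_{ii}u_i^2-C_0,\qquad\Delta w_i\ge u_i-C_0,\qquad(\pa_t-a_{i0}\Delta)w_i\ge-C_0 .
\end{equation}

\subsection{Coercivity and local integrability}

\begin{lemma}[Weights]\label{lem:weights}
There are smooth positive periodic functions $\omega_i(t,x_1)$, depending only on $U$ and the coefficients, such that
\[
 \sum_{i=1}^n\omega_iq_i\tilde u_i\ge c\big(|\tilde u|^2+|\tilde u|^3\big).
\]
Moreover, $|q|\le C(|\tilde u|+|\tilde u|^2)$.
\end{lemma}

\begin{proof}
We use the classical diagonal scaling for $M$-matrices. At a fixed point $(t,x)$, condition \eqref{gain} shows that $\alpha=(I-\Gamma)^{-1}\mathbf 1$ and $\gamma=(I-\Gamma^T)^{-1}\mathbf 1$ are positive vectors with $\Gamma\alpha<\alpha$ and $\Gamma^T\gamma<\gamma$. For $\theta\ne0$,
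\[
 \sum_{i,j}\gamma_i\Gamma_{ij}\alpha_j|\theta_i\theta_j|\le\frac12\sum_i\theta_i^2\big(\gamma_i(\Gamma\alpha)_i+\alpha_i(\Gamma^T\gamma)_i\big)<\sum_i\alpha_i\gamma_i\theta_i^2 .
\]
Substituting $\theta_i=\xi_i/\alpha_i$, we see that the form $\sum_i\omega_ia_{i0}\xi_i(\xi+\Gamma\xi)_i$ is positive definite for $\omega_i=\gamma_i/(\alpha_ia_{i0})$. This property is open in $(t,x)$ and convex in $\omega$. A partition of unity on the period torus gives smooth weights for which it holds uniformly. Finally,
\[
 q_i=a_{i0}(\tilde u+\Gamma\tilde u)_i+\tilde u_i\sum_ja_{ij}u_j .
\]
All $a_{ij}$ are positive, so $\sum_i\omega_iq_i\tilde u_i\ge c(1+|u|)|\tilde u|^2$. Both claims follow, because $1+|u|$ is comparable to $1+|\tilde u|$.
\end{proof}

The next lemma is a local duality estimate. We localize by taking a maximum with a paraboloid, a device familiar from pluripotential theory.

\begin{lemma}[Local duality estimate]\label{lem:L3}
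Let $B_r(x_0)\subset B_R$ and $[s,s']\subset[0,R]$ with $s'-s\le r^2$. If $|w|\le A$ on $[s,s']\times B_r(x_0)$ and $A\ge r^2$, then
\[
 \int_s^{s'}\!\!\int_{B_{r/2}(x_0)}|u|^3\le CA^2r^{d-2}.
\]
\end{lemma}

\begin{proof}
Let $F=w_i+C_0(t-s)+C_0|x-x_0|^2$. By \eqref{onesided}, $\pa_tF\ge a_{ii}u_i^2$ and $\Delta F\ge u_i$. Also $|F|\le A':=CA$. Put $\Psi=A'(8|x-x_0|^2/r^2-4)$. The function $\max\{F,\Psi\}$ equals $F$ on $B_{r/2}(x_0)$ and equals $\Psi$ near $\pa B_r(x_0)$. Extend it by $\Psi$ to $\R^d$. It is nondecreasing in $t$ and subharmonic in $x$.

Let $H$ be a spatial mollification of $\max\{F,\Psi\}-\Psi$ at a small scale. Then $H$ is supported in $B_r(x_0)$, $0\le H\le5A'$, $\pa_tH\ge0$, and $\Delta H+\Delta\Psi\ge0$, where $\Delta\Psi=16dA'/r^2$. In particular, $\int|\na H|^2=-\int H\Delta H\le\Delta\Psi\int H$ at each time. Therefore
\[
 \int_s^{s'}\!\!\int\pa_tH\,(\Delta H+\Delta\Psi)\le\frac12\int|\na H(s)|^2+\Delta\Psi\int H(s')\le CA^2r^{d-2}.
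\]
The integrand on the left is nonnegative. As the mollification is removed, it converges almost everywhere on $B_{r/2}(x_0)$ to $\pa_tF\,\Delta F\ge a_{ii}u_i^3$. Fatou's lemma finishes the proof.
\end{proof}

\subsection{Persistence of the periodic solution}

\begin{proposition}[Persistence]\label{prop:persist}
There is $R_0$ such that, if $R\ge R_0$ and $|w|\le R^{9/4}$ on $[0,R]\times B_R$, then
\[
 \int_0^{T_R}\!\!\int_{B_{R/4}}|u-U|^2\le1,\qquad T_R=\frac R{4(\log R)^6}.
\]
\end{proposition}

\begin{proof}
Put
\[
 b=(\log R)^2,\qquad V=b^3,\qquad\xi(t,x)=|x|+Vt-R/2 .
\]
The cone $\{\xi\le0\}$ contains $[0,T_R]\times B_{R/4}$. By Lemma~\ref{lem:L3} with $r=R/4$ and a covering argument,
\begin{equation}\label{poly}
 \int_0^R\!\!\int_{B_{3R/4}}\big(1+|\tilde u|^3+|w|^3\big)\le R^C .
\end{equation}
We argue by induction in time. Suppose that, for some $t_1\in[0,T_R]$,
\begin{equation}\label{ind}
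 |w|\le C_1\quad\text{on }\{\xi\le0,\ t\le t_1\},
\end{equation}
where $C_1$ is the constant found in Step~3. This holds for $t_1=0$. We prove it with $t_1$ replaced by $t_2=\min\{t_1+1,T_R\}$.

\emph{Step 1: a bound slightly outside the cone.} We claim that
\begin{equation}\label{outside}
 |w|\le b^{5/2}\quad\text{on }\{\xi\le2b,\ t\le t_2\}.
\end{equation}
Let $(t_0,x_0)$ lie in this set. For $r\le R/4$, put $s_r=\max\{t_0-r,0\}$ and $Q_r=[s_r,t_0]\times B_r(x_0)$. If $r\ge b$, then $|w(s_r)|\le C_1$ on $B_r(x_0)$. Indeed, either $s_r=0$, or $s_r\le t_1$ and $\xi\le2b+r-Vr\le0$ there.

Suppose that $r\ge b$ and $|w|\le r^{5/2}$ on $Q_r$. Lemma~\ref{lem:L3} and H\"older's inequality give
\[
 \int_{s_r}^{t_0}\!\!\int_{B_{r/2}(x_0)}|q|\le Cr^{d+1}+C(r^{d+3})^{2/3}(r^{d+1})^{1/3}\le Cr^{d+7/3}.
\]
Since $\Delta w_i\ge-C_0$, the mean value inequality yields $w_i\le C_1+Cr^{7/3}$ on $Q_{r/4}$. Since $\pa_tw_i\ge-C_0$, we also have $w_i\ge-C_1-C_0r$ there. For large $R$ it follows that $|w|\le(r/4)^{5/2}$ on $Q_{r/4}$. The assumption on $Q_r$ holds for $r=R/4$. Iterating until the radius drops below $b$ proves \eqref{outside}.

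\emph{Step 2: the weighted estimate.} Let $\chi$ equal $1$ on $(-\infty,b]$, vanish on $[b+1,\infty)$, and be affine in between. The weight $\phi=e^{-\xi}\chi(\xi)$ satisfies
\[
 \pa_t\phi\le-V\phi,\qquad|\na\phi|\le\phi+e^{-b}1_{\{\xi\le b+1\}},\qquad e^{-\xi}\le\phi+e^{-b}.
\]
From $\pa_tw=q$ and $\Delta w=\tilde u$ we get
\[
 \frac{\dd}{\dd t}\int\phi\,\omega_i|\na w_i|^2+2\int\phi\,\omega_iq_i\tilde u_i=\int\pa_t(\phi\,\omega_i)|\na w_i|^2-2\int q_i\,\na(\phi\,\omega_i)\cdot\na w_i .
\]
We use this identity integrated from $t=0$. It is justified by mollification in $x$, because locally $\tilde u\in L^3$, $q\in L^{3/2}$ and $w\in L^3_tW^{2,3}_x$, by \eqref{poly} and elliptic regularity. Set $\mathcal E=\sum_i\int\phi\,(\omega_i|\na w_i|^2+w_i^2)$. Lemma~\ref{lem:weights} and Young's inequality give
\[
 \frac{\dd\mathcal E}{\dd t}+c\int\phi\,(|\tilde u|^2+|\tilde u|^3)\le(C-V)\mathcal E+C\int\phi\,(|\na w|^3+|w|^3)+Ce^{-b}\int_{\{\xi\le b+1\}}|q||\na w| .
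\]
For every $\theta>0$, interior elliptic regularity and interpolation yield
\[
 \int_{B_1(y)}|\na w|^3\le\theta\int_{B_2(y)}|\tilde u|^3+C_\theta\int_{B_2(y)}|w|^3 .
\]
Multiply by $e^{-\xi(t,y)}$ and integrate over $\{y:\xi(t,y)\le b+2\}$. This gives
\[
 \int_{\{\xi\le b+1\}}e^{-\xi}|\na w|^3\le C\int_{\{\xi\le b+4\}}(\phi+e^{-b})\big(\theta|\tilde u|^3+C_\theta|w|^3\big).
\]
We also have $|q||\na w|\le C(1+|\tilde u|^3+|\na w|^3)$. For a small fixed $\theta$, the term $\theta\int\phi|\tilde u|^3$ is absorbed on the left. By \eqref{outside}, $\int\phi|w|^3\le b^{5/2}\mathcal E$. Hence, for $t\le t_2$,
\[
 \frac{\dd\mathcal E}{\dd t}+c\int\phi|\tilde u|^2\le(Cb^{5/2}-V)\mathcal E+Ce^{-b}\int_{B_{3R/4}}\big(1+|\tilde u|^3+|w|^3\big).
\]
The first term on the right is nonpositive for large $R$. By \eqref{poly}, the time integral of the second tends to zero as $R\to\infty$. Thus
\begin{equation}\label{small}
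 \sup_{t\le t_2}\int\phi|w|^2+\int_0^{t_2}\!\!\int\phi|\tilde u|^2\le1 .
\end{equation}

\emph{Step 3: closing the induction.} Extend $w$ by zero to negative times. Let $\xi(t_0,x_0)\le0$ and $t_0\le t_2$. On $[t_0-1,t_0]\times B_1(x_0)$ we have $\xi\le1$, so \eqref{small} bounds $\|w(t)\|_{L^2(B_1(x_0))}$ by $2$. By \eqref{onesided}, the mean value inequality for the Laplacian bounds $w_i$ from above near $x_0$ at time $t_0$. The local maximum estimate for subsolutions of the heat equation, applied to $-w_i$, bounds it from below. The resulting constant $C_1$ depends only on $d$, $C_0$ and the coefficients. This proves \eqref{ind} up to $t_2$.

After finitely many steps, \eqref{small} holds with $t_2=T_R$. Since $\phi\ge1$ on the cone, the proposition follows.
\end{proof}

\subsection{Proof of the main results}
For a ball $B$ and $j\in\N$, call a datum \emph{$j$-solvable on $B$} if it has a weak solution on $(0,1/j)\times B$ with
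\begin{equation}\label{jsol}
 \big\||u|^2+|\na u|\big\|_{L^{p}((0,1/j)\times B)}\le j,\qquad p=1+1/j .
\end{equation}
This property passes to smaller balls. By H\"older's inequality, a datum that has a weak solution on some $(0,T)\times B$ is $j$-solvable on $B$ for all large $j$.

\begin{lemma}\label{lem:patch}
Let $B=B_{2r}(y)$ and $j\in\N$. For all sufficiently large $k$, the datum $U(0,k(x-y))$ is not $j$-solvable on $B$.
\end{lemma}

\begin{proof}
Suppose that $u$ is a weak solution with this datum and satisfies \eqref{jsol}. The function $\int_0^t\Phi_i(u)\,\dd s$ is nonnegative, is bounded in $L^1(B)$ in terms of $r$ and $j$, and has Laplacian $u_i(t)-u_i^0\ge-C$. It is therefore at most $C(r,j)$ on $B_r(y)$.

Let $R=kr$ and $u^k(t,x)=u(t/k^2,y+x/k)$. For large $k$, this is a distributional solution on $(0,R)\times B_R$ with datum $U(0)$. The associated function $w$ satisfies $|w|\le C(r,j)k^2+CR\le R^{9/4}$. So Proposition~\ref{prop:persist} applies to $u^k$.

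Tile space-time by period cells $Z$, that is, lattice translates of $(0,1)\times(0,M)^d$. The function $U$ is not independent of $x$, since otherwise the equation would make it constant. Its $L^1(Z)$ distance from its spatial mean is thus a positive number that does not depend on $Z$. By Poincar\'e's inequality, this number is at most $2\int_Z|u^k-U|+C\int_Z|\na u^k|$. Hence
\[
 \int_Z\big(|u^k-U|^2+|\na u^k|^p\big)\ge c .
\]
Summing over the cells contained in $(0,T_R)\times B_{R/4}$ and undoing the scaling, we obtain
\[
 \frac{c\,(kr)^{d+1}}{(\log(kr))^6}\le1+j^pk^{d+2-p}.
\]
Since $p>1$, this fails for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<c_*<C_*$ such that $U$ takes values in $[c_*,C_*]^n$.

(i) For a ball $B\subset\dom$, let $\mathcal Y_{B,j}$ be the set of data in $\mathcal Y$ that are $j$-solvable on $B$. This set is closed. Indeed, solutions satisfying \eqref{jsol} are bounded in $L^p_tW^{1,p}_x$, and their time derivatives are bounded in $L^p_tW^{-2,p}_x$. By the Aubin--Lions lemma \cite{Sim}, any sequence of them has a subsequence that converges almost everywhere. The bound on $|u|^2$ in $L^p$ allows us to pass to the limit in Definition~\ref{def:sol}, and \eqref{jsol} persists by lower semicontinuity.

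The set $\mathcal Y_{B,j}$ has empty interior. Given $u^0\in\mathcal Y$, replace it on a ball $B_{2r}(y)\subset B$ by $U(0,k(x-y))$. The change is small in $\mathcal Y$ if $r$ is small, uniformly in $k$. For large $k$, the new datum is not in $\mathcal Y_{B,j}$, by Lemma~\ref{lem:patch}.

Take the union of the sets $\mathcal Y_{B,j}$ over all $j$ and all balls in $\dom$ with rational center and radius. It contains every datum that has a weak solution on some $(0,T)\times B$. By Baire's theorem, its complement is a dense $G_\delta$ set.

(ii) Choose balls $B^j\subset\dom\setminus\{x_0\}$ with disjoint closures that converge to $x_0$. On $B^j$, let $u^0$ be a datum from Lemma~\ref{lem:patch} that is not $j$-solvable. By Tietze's theorem, $u^0$ extends continuously to $\overline\dom\setminus\{x_0\}$ with values in $[c_*,C_*]^n$. A weak solution on a ball containing $x_0$ would make $u^0$ $j$-solvable on $B^j$ for all large $j$, a contradiction.
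\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spde}]
Testing \eqref{spde} with the constant function shows that mass is conserved. Almost every path of a martingale solution therefore belongs to the class \eqref{class}. For test functions supported in the ball where the modes vanish, the last two terms of \eqref{spde} are zero. Using a countable dense set of such test functions, we find that almost every path is a weak solution of \eqref{skt} on that ball. This is impossible for the data of Theorem~\ref{thm:main}(i) with $q=2$.
\end{proof}

\section{Conclusion and outlook}\label{sec:out}

Positivity of all coefficients, including self-diffusion, does not guarantee weak solutions of the SKT system. Any existence theorem for general data in the class \eqref{class} must restrict the coefficients or the number of species, whether or not its proof uses an entropy. The argument does not answer the following questions.

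\begin{itemize}
\item \emph{The number of species.} Our $n$ is finite but very large, and we have not tried to reduce it. Existence holds for $n=2$ \cite{CJ04}. The first case to decide is $n=3$ outside the triangle condition of \cite{DH}.

\item \emph{Smooth data.} Our data contain oscillations at arbitrarily small scales from the start. For smooth data, a solution would have to generate such oscillations by itself, on a sufficiently large set, in order to leave the class \eqref{class} by this mechanism.

\item \emph{Weaker notions of solution.} We do not know whether distributional solutions exist for all coefficients and all bounded data. Proposition~\ref{prop:persist} applies to them, so for our data they would have to carry the oscillations described above.

\item \emph{Nondegenerate noise.} The conservative noise in \eqref{spde} is critical under parabolic scaling. If it acts everywhere, it does not disappear at small scales and may destroy the periodic pattern. Whether it can restore existence without detailed balance is not decided by Corollary~\ref{cor:spde}.
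\end{itemize}

\appendix
\section{Proofs of technical lemmata}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
\emph{Step 1: a weighted estimate.} Let $u\in X$ be a nonnegative solution with integral one. Then $f=\log(u+\sigma)$ satisfies
\begin{equation}\label{logeq}
 \dot f=\mu\big(f''+(f')^2\big)+2\mu'f'+\mu''\frac u{u+\sigma}.
\end{equation}
Let $\zeta$ be either $1$ or $\zeta_0$. Let $H\ge2$ be a common bound for $\kappa^{-1}$, for $\|f\|_\infty$, and for the $L^\infty$ norm of $\mu$ and the $L^2$ norm of $\mu''$ on the support of $\zeta$. Put
\[
 A_2=\|\zeta^4f''\|_2,\qquad A_1=\|\zeta^2f'\|_4 .
\]
Integration by parts gives
\[
 A_1^4=-\int f\,\big(\zeta^8(f')^3\big)'\le CH\big(A_1^2A_2+A_1^3\big),
\]
so $A_1^2\le C(HA_2+H^2)$. In the same way, $\|\zeta^2\mu'\|_4\le CH$. Equation \eqref{logeq} then gives $\|\zeta^4\dot f\|_2\le H^C(1+A_2)$.

Multiply \eqref{logeq} by $\zeta^8f''$, integrate, and use the identities
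\begin{align*}
 \int\zeta^8\dot ff''&=\frac12\int\pa_t(\zeta^8)(f')^2-\int(\zeta^8)'\dot ff',\\
 \int\zeta^8\mu(f')^2f''&=-\frac13\int(\zeta^8\mu)'(f')^3,
\end{align*}
which hold for $f\in X$ by density. H\"older's inequality yields
\[
 \kappa A_2^2\le CA_1^2+C\|\zeta^4\dot f\|_2A_1+CH\big(A_1^3+A_1A_2+A_2\big)\le H^C(1+A_2)^{3/2}.
\]
Hence $A_2\le H^C$, and so $\|\zeta^4f\|_X\le H^C$. For $\zeta=\zeta_0$ this is (b).

\emph{Step 2: the global bound.} Let $\Pi$ be the expression in parentheses in (a), and let $F=\|f\|_\infty$. Step~1 with $\zeta=1$ gives $\|f\|_{C^{1/4}}\le(\Pi+F)^C$. Thus $f\ge\max f-1$ on a set of measure at least $(\Pi+F)^{-C}$. Since $\int e^f\le2$, we get $\max f\le C\log(\Pi+F)$. Also $\min f\ge\log\sigma\ge-\Pi$. It follows that $F\le C\Pi$, and then $\|f\|_X\le\Pi^C$ and $e^f\le\Pi^C$. This proves (a).

\emph{Step 3: uniqueness, existence and continuity.} Work with the unsheared functions on their period torus, which is $\T^2$ if $M=\infty$. The difference $g$ of two bounded distributional solutions with integral one has zero spatial mean. Let $\varphi$ be the mean-zero solution of $\pa_x^2\varphi=g$. Then $\pa_t\varphi-\mu g$ depends only on $t$. Hence $\int\mu g^2=\int\pa_t\varphi\,\pa_x^2\varphi=0$, and $g=0$.

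For smooth $\mu$, the period map is compact, strongly positive and mass preserving. The Krein--Rutman theorem gives a positive smooth periodic solution. By uniqueness it has all the periods of $\mu$, so it comes from a function on $\T^2$. For general $\mu$, we mollify and use (a). Finally, in the situation of (c), the functions $S\mu_j$ are bounded in $C^{1/4}$. Every uniform limit point solves the limiting equation and hence equals $S\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
First let $\psi=0$. The function $v=\nu\,G\nu\in X$ satisfies
\[
 \dot v-\frac{\dot\nu}\nu\,v=K\nu v'' .
\]
Multiplying by $v''$ and using \eqref{X}, we get $K\|v''\|_2\le\Lambda\|v\|_\infty$. The equation then gives $\|v\|_X\le C(\Lambda)\|v\|_\infty$. Moreover, $\|v\|_1\le\|\nu\|_\infty\le C\Lambda$. By \eqref{X}, $\|v\|_\infty\le\theta\|v\|_X+C_\theta\|v\|_1$ for every $\theta>0$. Therefore
\[
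 \|v\|_X\le C(\Lambda),\qquad\|v''\|_2\le C(\Lambda)/K .
\]
In particular, $\|G\nu\|_X\le C(\Lambda)$.

Fix a finite $M$ and let $K\to\infty$, allowing $\nu$ to vary. Every uniform limit point of $v$ satisfies $v''=0$, and hence $v'=0$. It is constant along lines of direction $(-1/M,1)$, and each such line is $1/M$-dense in $\T^2$. By the H\"older bound, its oscillation is at most $C(\Lambda)M^{-1/4}$. By compactness, the oscillation of $v$ is thus as small as we wish, uniformly in $\nu$, if first $M$ and then $K$ is large. The definition of $G$ gives $\int(v-1)/\nu=0$, so $v$ takes the value $1$. This proves the lemma for $\psi=0$.

In general, apply this case to $\nu+\psi$ with $\eta/2$ in place of $\eta$. Then multiply the resulting function $v$ by $\nu/(\nu+\psi)$, which differs from $1$ by at most $C(\Lambda)\eps$ in the algebra $X$.
\end{proof}

\end{document}
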